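\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\CP{\mathbb{CP}}
\newcommand\Ocal{\mathcal{O}}
\newcommand\Ecal{\mathcal{E}}
\newcommand\dibar{\overline\partial}
\newcommand\id{\mathrm{id}}
\newcommand\pr{\mathrm{pr}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}
\title[Everywhere dominating sprays]{Every projective Oka manifold admits an everywhere dominating spray}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a connected projective Oka manifold of dimension $n$ carries a holomorphic spray of rank $2n$ whose restriction to each fibre is a surjective submersion. The bound $2n$ is optimal in every dimension, even if domination is only required along the zero section.
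\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Oka manifolds are the complex manifolds $Y$ for which holomorphic maps from Stein manifolds to $Y$ obey the homotopy principle. In particular, let $K$ be a compact $\Ocal(X)$-convex set in a Stein manifold $X$. Then a continuous map $X\to Y$ that is holomorphic near $K$ is a uniform limit on $K$ of holomorphic maps $X\to Y$; see \cite[Theorem 5.4.4]{Book}.

A spray on $Y$ is a holomorphic map $s:E\to Y$ from the total space of a holomorphic vector bundle $\pi:E\to Y$ such that $s(0_y)=y$ for all $y\in Y$. Its rank is the rank of $E$. If $s$ is only defined near the zero section $E_0$, we speak of a local spray. A spray is dominating if its restriction to each fibre $E_y$ is a submersion at $0_y$. Manifolds with a dominating spray are called elliptic, and Gromov \cite{Gromov} proved that they are Oka. We call a spray \emph{everywhere dominating} if its restriction to each fibre is a submersion at every point.

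Forstneri\v c and L\'arusson \cite[Theorem 1.1]{FL} showed that projective Oka manifolds are elliptic. Our main result strengthens their theorem.

\begin{theorem}\label{th:main}
Every connected projective Oka manifold $Y$ of dimension $n\ge1$ admits a spray $s:E\to Y$ of rank $2n$ such that $s:E_y\to Y$ is a surjective submersion for every $y\in Y$.
\end{theorem}

Equivalently, $(\pi,s):E\to Y\times Y$ is a surjective submersion. The number $2n$ cannot be lowered for any $n$: on a smooth quadric of dimension $n$, even a local dominating spray has rank at least $2n$ (Proposition \ref{prop:quadric}). The theorem applies, for example, to projective K3 surfaces \cite{K3} and to rationally connected projective manifolds \cite{DGX}.

As in \cite{FL}, the spray bundle is a sum of copies of a negative line bundle. We shall prove the following more precise statement.

\begin{theorem}\label{th:jets}
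Let $Y$ be as in Theorem \ref{th:main}, let $L$ be an ample globally generated line bundle on $Y$, and let $E=L^{-1}\otimes\C^r$ with $r\ge 2n$. Given a local dominating spray $s_0$ on $E$ and an integer $\ell\ge1$, there is a spray $s:E\to Y$ that has the same $\ell$-jet as $s_0$ along $E_0$ and is a surjective submersion on every fibre.
\end{theorem}

Kusakabe and Matsumura \cite{KM} recently extended the theorem of \cite{FL} to weakly pseudoconvex manifolds with a positive line bundle. They also found compact K\"ahler Oka manifolds without local dominating sprays, so Theorem \ref{th:main} fails for compact K\"ahler manifolds. The results of \cite{FL,KM} give domination along the zero section only. Reducing the rank of such a spray to $2n$ is a simple matter of general position. Critical points away from the zero section cannot be removed in that way, since the critical locus of a map $\C^r\to Y$ has expected dimension $n-1$, however large $r$ is.

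For a single fibre, Forstneri\v c \cite{Surj} constructed holomorphic maps $\C^n\to Y$ onto any connected Oka manifold of dimension $n$ such that every value has a regular preimage. He also developed the homotopy principle for submersions from Stein manifolds to Euclidean spaces \cite{Acta}, and to targets with a Runge property for submersions \cite{Subm}. Here we need a family of submersions depending holomorphically on a point of a compact manifold, and $Y$ is only assumed to be Oka.

We glue submersions by the method of \cite{Acta}, and remove critical points by a dimension count that goes back to Forster and Ramspott \cite{FR}. Local-to-global principles for approximation have lately appeared in \cite{K3,ADGWX}, and approximation by entire immersions $\C^n\to\C^n$ is obtained in \cite{Imm}. Our use of shears of high degree to localise the approximation problem (Lemma \ref{lem:windows}) is in the spirit of these developments, and we claim no priority for the idea. The form we need is proved in full. Of \cite{FL} we use only the existence of a local dominating spray; the Oka principle for 1-convex sources is not needed.

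\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We first deduce Theorem \ref{th:main} from Theorem \ref{th:jets}. By \cite[Sect.\ 2]{FL}, there is a local dominating spray $s'$ on some vector bundle $E'\to Y$. Choose a very ample line bundle $L$ such that $E'\otimes L$ is globally generated. The derivative of $s'$ maps $H^0(Y,E'\otimes L)$ onto a space of sections generating $TY\otimes L$. The $n\times 2n$ matrices of rank less than $n$ form a variety of codimension $n+1>\dim Y$. Hence the images of $2n$ generic sections of $E'\otimes L$ generate $TY\otimes L$ at every point. These sections define a homomorphism $L^{-1}\otimes\C^{2n}\to E'$ whose composition with $s'$ is a local dominating spray, so Theorem \ref{th:jets} applies.

The rest of the section is devoted to Theorem \ref{th:jets}, whose notation we keep. We write $|\cdot|$ for the maximum norm and put $\Delta^k(R)=\{x\in\C^k:|x|\le R\}$. A holomorphic map on a compact set is understood to be defined on a neighbourhood of it. A holomorphic map to $Y$ from a subset of a vector bundle $\pi:\Ecal\to S$ is a \emph{fibrewise submersion} if its derivative along the fibres is surjective at each point. Products $S\times\C^r$ are regarded as bundles over $S$.

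We shall use the following stability property. Suppose that $F$ is a fibrewise submersion on an open set $O$ and that $F(O\cap\Ecal_y)=Y$ for all $y$ in a compact set $P$. Then the same equalities hold for every holomorphic map that is uniformly close enough to $F$ on $O\cap\pi^{-1}(P)$. This follows from the inverse function theorem and the compactness of $P\times Y$.

We begin with gluing. Let $D\Subset\Ecal$ be a smoothly bounded strongly pseudoconvex domain and $\theta:\Ecal\to\R$ a continuous function. Set
\[
 A=\overline D\cap\{\theta\le1\},\qquad B=\overline D\cap\{\theta\ge0\},\qquad C=A\cap B.
\]
We assume either that $S$ is a Stein manifold, or that $\Ecal=E$ and $E_0\subset D\setminus B$.

\begin{lemma}\label{lem:glue}
Let $f:A\to Y$ be a fibrewise submersion such that the kernel of its fibre derivative has a holomorphic complement in $\pi^*\Ecal$ near $C$. Let $f_\nu$ be fibrewise submersions on a fixed neighbourhood of $B$, converging to $f$ uniformly near $C$. For large $\nu$ there are fibre preserving holomorphic maps $\alpha_\nu$ on $D\cap\{\theta<1\}$ and $\beta_\nu$ on $D\cap\{\theta>0\}$, converging uniformly to the identity, such that
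\[
 f\circ\alpha_\nu=f_\nu\circ\beta_\nu\quad\text{on }D\cap\{0<\theta<1\}.
\]
If $\Ecal=E$, then $\alpha_\nu$ can be chosen to have the $\ell$-jet of the identity along $E_0$.
\end{lemma}

The two compositions define a holomorphic map $D\to Y$. By the Cauchy estimates, it is a fibrewise submersion on any given compact subset of $D$ when $\nu$ is large.

\begin{proof}
Apply the implicit function theorem in the directions of the complement. It gives holomorphic sections $c_\nu$ of $\pi^*\Ecal$ on a fixed neighbourhood of $C$, tending uniformly to $0$, with $f_\nu(x+c_\nu(x))=f(x)$. The maps $\alpha_\nu=\id+a$ and $\beta_\nu=\id+b$ satisfy the required identity if
\begin{equation}\label{eq:split}
 b-a=c_\nu\circ(\id+a)\quad\text{on }C.
\end{equation}
Let $\mathcal A$, $\mathcal B$, $\mathcal C$ be the Banach spaces of continuous sections of $\pi^*\Ecal$ over $A$, $B$, $C$ that are holomorphic on the parts of $D$ where $\theta<1$, $\theta>0$, $0<\theta<1$, respectively. If $\Ecal=E$, we also require the sections in $\mathcal A$ to have zero $\ell$-jet along $E_0$.

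We claim that the map $\mathcal A\times\mathcal B\to\mathcal C$, $(a,b)\mapsto b-a$, is surjective. Take a smooth function $\chi$ equal to $1$ where $\theta\le1/3$ and to $0$ where $\theta\ge2/3$. For $c\in\mathcal C$, the form $\omega=c\,\dibar\chi$, extended by zero, is continuous on $\overline D$ and $\dibar$-closed on $D$. In the Stein case it is exact. In the other case, the Remmert reduction of $D$ contracts $E_0$ to a point of a Stein space and is biholomorphic elsewhere. The Leray spectral sequence then identifies $H^1(D,\pi^*E)$ with the direct limit of the groups $H^1(U,\pi^*E)$ over the neighbourhoods $U$ of $E_0$. Since $\omega$ vanishes near $E_0$, it is again exact.

On a smoothly bounded strongly pseudoconvex domain in a complex manifold, an exact bundle-valued $(0,1)$-form that is continuous up to the boundary has a primitive that is continuous up to the boundary \cite[Sects.\ 12 and 14]{HL}. Let $v$ be such a primitive of $\omega$. If $\Ecal=E$, then $v$ is holomorphic near $E_0$. Its fibrewise Taylor polynomial of degree $\ell$ is holomorphic on all of $E$, and we subtract it from $v$. Now $a=(\chi-1)c-v$ and $b=\chi c-v$ prove the claim.

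By the open mapping theorem, each $c$ has a preimage of norm at most a constant times $\|c\|$. On a fixed small ball in $\mathcal A$, the size and the Lipschitz constant of the right hand side of \eqref{eq:split} tend to $0$ as $\nu\to\infty$. Successive approximation therefore solves \eqref{eq:split} for large $\nu$, with solutions tending to $0$.
\end{proof}

Until the end of Lemma \ref{lem:polydisc}, $S$ is a Stein manifold of dimension $n$ and $P\subset S$ is a compact $\Ocal(S)$-convex set. The next lemma is the only place where we use the Oka property of $Y$ and the full strength of the inequality $r\ge2n$.

\begin{lemma}\label{lem:local}
Let $f$ be a fibrewise submersion from a neighbourhood of $P\times\{x_0\}\subset S\times\C^r$ to $Y$. Every sufficiently small closed polydisc $\Delta_0$ centred at $x_0$ has the following property. Let $\Delta_1$ be a closed polydisc each of whose factors is disjoint from the corresponding factor of $\Delta_0$, and let $K\subset\C^r$ be a compact set containing $\Delta_0\cup\Delta_1$. Then $f$ is a uniform limit on $P\times\Delta_0$ of fibrewise submersions $F:P\times K\to Y$ with $F(\{y\}\times\Delta_1)=Y$ for all $y\in P$.
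\end{lemma}

\begin{proof}
Assume that $x_0=0$, and shrink $S$ around $P$ so that $f$ is a fibrewise submersion near $S\times\{0\}$. Write $S\times\C^r=Z\oplus W$, where $W$ is the kernel of the fibre derivative of $f$ along $S\times\{0\}$ and $Z$ is a holomorphic complement. The total space of $Z$ is a Stein manifold of dimension $2n$.

\smallskip
\emph{Step 1: straightening.} The map $f_0=f|Z$ is fibrewise biholomorphic near the zero section. Hence, near $P\times\{0\}$, there is a fibre preserving holomorphic map $\phi$ fixing the zero section such that
\[
 f=f_0\circ\pr_Z\circ\phi,\qquad \pr_W\circ\phi=\pr_W.
\]
Its fibre derivative along the zero section is the identity. Let $K_0\subset Z$ be a small compact $\Ocal(Z)$-convex neighbourhood of the zero section over $P$. We take $\Delta_0$ so small that $\pr_Z\circ\phi$ maps $P\times\Delta_0$ into the interior of $K_0$.

If $\Delta_0$ is small enough, then $\phi$ is a uniform limit on $P\times\Delta_0$ of fibre preserving automorphisms $\tilde\phi$ of $S\times\C^r$. This is the Anders\'en--Lempert argument with parameters. The isotopy $\tau^{-1}\phi(y,\tau x)$, $0\le\tau\le1$, joins the identity to $\phi$. Its generator is holomorphic on the product of $P$ with a fixed polydisc whose interior contains the trajectories starting in $\Delta_0$. There it can be approximated by fields that are polynomial in $x$ with coefficients in $\Ocal(S)$. As $r\ge2$, every polynomial vector field on $\C^r$ is a finite sum of complete ones (see \cite{AL} and \cite[Sect.\ 4.10]{Book}). These remain complete after multiplication by functions on $S$, and compositions of their flows give $\tilde\phi$.

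\smallskip
\emph{Step 2: a fibrewise surjective map on $Z$.} Choose finitely many holomorphic embeddings $\iota:\Delta^n(2)\to Y$ such that the sets $\iota(\Delta^n(1))$ cover $Y$. Cover $P$ by finitely many small closed $\Ocal(S)$-convex balls $U$, each equipped with a fibrewise linear holomorphic map $\eta:Z\to\C^n$ that is an isomorphism on the fibres over $U$. For the $i$-th pair $(U,\iota)$, $i\ge1$, put
\[
 K_i=\{z\in Z|U:\ \eta(z)-(b_i,0,\ldots,0)\in\Delta^n(2)\}.
\]
This set is compact, contractible, and $\Ocal(Z)$-convex. Choose the numbers $b_i$ successively so large that $\eta_1$ maps $K_i$ and $K_0\cup\dots\cup K_{i-1}$ into disjoint closed discs. Then $\bigcup_{i\ge0}K_i$ is $\Ocal(Z)$-convex.

The germ of $f_0$ along $K_0$ extends continuously to $Z$ by radial contraction of the fibres. As $Y$ is connected, we can change the extension so that it equals $\iota(\eta-(b_i,0,\ldots,0))$ near $K_i$ for each $i\ge1$. By the Oka property we can approximate it on $\bigcup_{i\ge0}K_i$ by a holomorphic map $\tilde f:Z\to Y$. If the approximation is close enough, then
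\begin{equation}\label{eq:onto}
 \tilde f\Bigl(Z_y\cap\bigcup_{i\ge1}K_i\Bigr)=Y\quad\text{for all }y\in P.
\end{equation}
Let $\Sigma_j\subset Z$ be the closed analytic set where the fibre derivative of $\tilde f$ has corank at least $j$. A generic holomorphic map from a Stein manifold to an Oka manifold satisfies the jet transversality theorem \cite[Sect.\ 8.8]{Book}. After a small perturbation we may thus assume that each $\Sigma_j\setminus\Sigma_{j+1}$ is empty or smooth of codimension $j^2$. In particular,
\begin{equation}\label{eq:dim}
 \dim\Sigma_j\le 2n-j^2,\qquad j=0,\ldots,n.
\end{equation}

\smallskip
\emph{Step 3: removing the critical points.} We claim that there are linear maps $\lambda_z:W_y\to T_{\tilde f(z)}Y$, depending holomorphically on $z\in Z$, where $y$ is the base point of $z$, such that
\begin{equation}\label{eq:span}
 d\tilde f_z(Z_y)+\lambda_z(W_y)=T_{\tilde f(z)}Y.
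\end{equation}
The linear maps satisfying \eqref{eq:span} form an open set in a vector bundle over $Z$. Over $\Sigma_j\setminus\Sigma_{j+1}$ this set is a holomorphic fibre bundle with connected structure group. Its fibre $\mathcal F_j$ is the product of a vector space with the space of linear surjections $\C^{r-n}\to\C^j$. So $\mathcal F_j$ is complex homogeneous, and hence Oka. For a stratified fibre bundle with Oka fibres over a Stein manifold, every continuous section is homotopic to a holomorphic one \cite[Theorem 5.4.4]{Book}. It remains to find a continuous section.

The fibre $\mathcal F_j$ is homotopy equivalent to the manifold of unitary $j$-frames in $\C^{r-n}$, which is a simple, $2(r-n-j)$-connected space. We argue by descending induction on $j$. By openness, a section over $\Sigma_{j+1}$ extends to a regular neighbourhood of $\Sigma_{j+1}$. The obstructions to extending it over $\Sigma_j$ lie in the groups
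\[
 H^{q}\bigl(\Sigma_j,\Sigma_{j+1};\pi_{q-1}(\mathcal F_j)\bigr),\qquad q\ge 2(r-n-j)+2.
\]
Since $r\ge2n$, such $q$ satisfy $q\ge 2n-2j+2>2n-j^2$. A Stein space of dimension $k$ has the homotopy type of a CW complex of dimension at most $k$ \cite{Hamm}. Hence these groups vanish by \eqref{eq:dim} and the exact sequence of the pair. This proves the claim.

The graph of $\tilde f$ has a fibrewise holomorphic tubular neighbourhood in $Z\times Y$ \cite[Sect.\ 3.3]{Book}. So there is a holomorphic map $G$ from a neighbourhood of $Z$ in $Z\oplus W$ to $Y$ that equals $\tilde f$ on $Z$ and has derivative $\lambda$ in the direction of $W$ there. By \eqref{eq:span}, $G$ is a fibrewise submersion near $Z$. Therefore $G_\epsilon(z,w)=G(z,\epsilon w)$ is a fibrewise submersion on any given compact subset of $Z\oplus W$ when $\epsilon>0$ is small. It equals $\tilde f$ on $Z$ and tends to $\tilde f\circ\pr_Z$ as $\epsilon\to0$.

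\smallskip
\emph{Step 4: conclusion.} A holomorphic function without critical points on two disjoint closed discs is a uniform limit of entire functions without critical points \cite[Theorem 2.1]{Acta}. In each variable separately, approximate the identity on the factor of $\Delta_0$ and a large dilation about the centre on the factor of $\Delta_1$. We obtain a locally biholomorphic map $\psi:\C^r\to\C^r$, as close as we wish to the identity on $\Delta_0$, such that $S\times\psi(\Delta_1)$ contains $\tilde\phi^{-1}(\bigcup_iK_i)$. For small $\epsilon$, the map
\[
 F=G_\epsilon\circ\tilde\phi\circ(\id_S\times\psi)
\]
is a fibrewise submersion on $P\times K$ and approximates $f$ on $P\times\Delta_0$. The surjectivity follows from \eqref{eq:onto}.
\end{proof}

The size of $\Delta_0$ depends on $f$, so Lemma \ref{lem:local} cannot be iterated as it stands. The following change of variables in the source overcomes this. Write points of $\C^r$ as $(t,u)$ with $u=(u_2,\ldots,u_r)$, and let $T=\C\times\Delta^{r-1}(1)$.

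\begin{lemma}\label{lem:windows}
For every $\delta>0$ there are a locally biholomorphic map $g:\C^r\to\C^r$ and a polynomial $H$ on $\C^r$ with the following properties, where $T_0=T\cap\{\Re H\ge-2\}$.
\begin{enumerate}
\item[\rm(a)] On $\Delta^r(1)$ we have $|g-\id|<\delta$ and $|H|<1$.
\item[\rm(b)] $g(T_0)\subset\Delta^r(3)$.
\item[\rm(c)] $T\cap\{\Re H\le-1\}$ is the union of disjoint closed sets $T_1,\ldots,T_J$, and $g(T_0\cap T_j)$ has diameter less than $\delta$ for $j=1,\ldots,J$.
\item[\rm(d)] There is a point $p=(t_*,0)$ with $|t_*|=3$ and $\Re H(p)<-2$ such that all coordinates of $g(p)$ have modulus greater than $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $d\ge10$ with $20/d<\delta/2$. Define an automorphism $x=\Phi(t,u)$ of $\C^r$ by
\[
 x_1=t,\qquad x_{i+1}=u_{i+1}+(x_i/2)^d,\quad i=1,\ldots,r-1,
\]
and let $h(t,u)=x_r$. On $\Delta^r(1)$ we have $|x_i|<3/2$ for all $i$, and $|\Phi-\id|\le(3/4)^d<\delta/2$. On $T$, descending induction on $i$ gives
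\begin{equation}\label{eq:bounds}
 |h|\le2\ \Longrightarrow\ \max_i|x_i|\le \tfrac52,\qquad
 |h|\ge\tfrac32\ \Longrightarrow\ \min_i|x_i|\ge\tfrac32.
\end{equation}
Since $\partial h/\partial t=\prod_{i<r}\frac d2(x_i/2)^{d-1}$, there is a constant $M$ such that $|\partial h/\partial t|\ge1/M$ on $T\cap\{|h|\ge3/2\}$. As a polynomial in $t$, $h$ has constant leading coefficient. Hence $(h,u):T\to T$ is a finite unbranched covering over the set where the first coordinate has modulus at least $3/2$.

Fix $\zeta\in\C$ with $|\zeta|=2$, and let $t(u)$ be a holomorphic solution of $h(t,u)=\zeta$ on $\Delta^{r-1}(1)$. Let a dot denote the derivative along a path in its graph. Then $\dot x_r=0$ and
\[
 \dot x_i=\frac{x_i}{d}\cdot\frac{\dot x_{i+1}-\dot u_{i+1}}{x_{i+1}-u_{i+1}},\qquad i<r.
\]
By \eqref{eq:bounds}, $|\dot x_i|\le\frac5d(|\dot x_{i+1}|+|\dot u|)$, so $|\dot x|\le\frac{10}d|\dot u|$. Thus
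\begin{equation}\label{eq:diam}
 \operatorname{diam}\{\Phi(t(u),u):|u|\le1\}\le 20/d<\delta/2.
\end{equation}

For a large integer $N$, put
\[
 H=(h/2)^N,\qquad \gamma(t,u)=\int_0^te^{-H(\tau,u)}\,d\tau,\qquad g(t,u)=\Phi(\gamma(t,u),u).
\]
The Jacobian determinant of $g$ is $e^{-H}\ne0$. In the estimates that follow, the implied constants are independent of $N$ and of the point in $T$. We first show that
\begin{equation}\label{eq:inner}
 \gamma(t,u)=t+O(1/N)\quad\text{on }T\cap\{|h|\le2\}.
\end{equation}
All critical values of $h(\cdot,u)$ have modulus less than $3/2$, so the set $\{t:|h(t,u)|<7/4\}$ is connected. By compactness, the points with $|h|\le3/2$ can be joined to $0$ within this set by paths of uniformly bounded length. On these paths $e^{-H}-1=O((7/8)^N)$. The remaining points are reached by lifting radial segments in the $h$-plane. Along such a lift, the integral of $|e^{-H}-1|\,|dt|$ is at most $eM\int_0^2(\varrho/2)^Nd\varrho=O(1/N)$. This proves \eqref{eq:inner}, and (a) follows.

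Let $\Lambda=\{\varrho e^{i\vartheta}:\varrho\ge1,\ 0\le\vartheta\le2\pi\}$, with the edges $\vartheta=0$ and $\vartheta=2\pi$ regarded as distinct. The covering $(H,u)$ becomes trivial over $\Lambda\times\Delta^{r-1}(1)$. It has finitely many sheets, and together they fill $T\cap\{|h|\ge2\}$. Let $T_j$ be the part of the $j$-th sheet where $\Re H\le-1$. These sets are closed and pairwise disjoint. Let $(t_j(u),u)$ be the point of the $j$-th sheet with $\varrho=1$ and $\vartheta=0$. Then $h(t_j(u),u)$ is a constant of modulus $2$, so \eqref{eq:diam} applies to $t_j$.

Every point of $\Lambda$ with $\Re H\ge-2$ can be joined in $\Lambda$ to the point $\varrho=1$, $\vartheta=0$ by a path on which $\int|e^{-H}|\,|dH|$ is bounded by an absolute constant. Indeed, move vertically away from the real axis, if necessary, until $|\Im H|\ge1$. Then go horizontally very far to the right, vertically to the real axis, and back along it to $1$. If this ends on the edge $\vartheta=2\pi$, finish along the unit circle. On the lifted path,
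\[
 |dt|\le M|dh|=\frac{M|h|}{N|H|}\,|dH|\le\frac{2M}{N}\,|dH|.
\]
Together with \eqref{eq:inner}, this gives
\begin{equation}\label{eq:outer}
 \gamma(t,u)=t_j(u)+O(1/N)
\end{equation}
at all points of the $j$-th sheet that lie in $T_0$. The map $\Phi$ is Lipschitz near the compact set $T\cap\{|h|\le2\}$. Hence, for large $N$, (b) follows from \eqref{eq:bounds}, \eqref{eq:inner} and \eqref{eq:outer}, and (c) follows from \eqref{eq:diam} and \eqref{eq:outer}.

Finally, $h(t,0)$ is a monomial, of modulus at least $3$ when $|t|=3$. Choose $t_*$ with $|t_*|=3$ such that $H(t_*,0)$ is real and negative. Then $H(t_*,0)\le-(3/2)^N$, and
\[
 |\gamma(t_*,0)|=\int_0^3e^{|H(\tau,0)|}d\tau\to\infty\quad\text{as }N\to\infty.
\]
All coordinates of $\Phi(t,0)$ tend to infinity with $t$, so (d) holds for large $N$.
\end{proof}

We can now approximate on a polydisc whose size does not depend on the map. Put $\kappa=8^{-r}$.

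\begin{lemma}\label{lem:polydisc}
Let $R\ge1$. Every fibrewise submersion $f:P\times\Delta^r(1)\to Y$ is a uniform limit on $P\times\Delta^r(\kappa)$ of fibrewise submersions $F:P\times\Delta^r(R)\to Y$ such that $F(y,\cdot)$ maps $\{5/8\le|x|\le7/8\}$ onto $Y$ for every $y\in P$.
\end{lemma}

\begin{proof}
Rescale the fibres so that $f$ is given on $P\times\Delta^r(4)$, and let $R_1\ge4$. We claim that $f$ is a uniform limit on $P\times\Delta^r(1/2)$ of fibrewise submersions on
\[
 K=P\times\Delta^1(R_1)\times\Delta^{r-1}(1/2)
\]
that map $\{y\}\times O$ onto $Y$ for every $y\in P$, where
\[
 O=\{(t,u):5/2<|t|<7/2,\ |u|<4\kappa\}.
\]

Choose a compact $\Ocal(S)$-convex neighbourhood $P'$ of $P$ such that $f$ is a fibrewise submersion on $P'\times\Delta^r(4)$. Cover $\Delta^r(3)$ by the interiors of finitely many polydiscs $\Delta_0\subset\Delta^r(4)$ given by Lemma \ref{lem:local} for $P'$. Let $\delta$ be smaller than a Lebesgue number of this cover, and take $g$, $H$, $T_j$, $p$ from Lemma \ref{lem:windows}. We also write $g$ for $\id_S\times g$. Choose balls $O''\Subset O'\Subset O\cap\{\Re H<-2\}$ centred at $p$. By (d), there is a polydisc $\Delta_1\subset g(O'')$ all of whose factors are disjoint from $\Delta^1(4)$.

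Let $D$ be a smoothly bounded strongly pseudoconvex neighbourhood of $K$, relatively compact in the interior of $P'\times T$, and set $\theta=-1-\Re H$. By (b), $f\circ g$ is a fibrewise submersion on $A$. The kernel of the fibre derivative of $f$ has a holomorphic complement on a Stein neighbourhood of $P'\times\Delta^r(4)$. Pulling it back by $g$ gives a complement for $f\circ g$.

The set $B$ is the disjoint union of the compact sets $B_j=\overline D\cap(S\times T_j)$, $j\ge1$. By (b) and (c), $g(T_0\cap T_j)$ lies in the interior of one of our polydiscs $\Delta_0$. Lemma \ref{lem:local} gives fibrewise submersions $F_{j,\nu}$, defined on a fixed neighbourhood of $g(B_j)$, that converge to $f$ on $P'\times\Delta_0$ and map $\{y\}\times\Delta_1$ onto $Y$ for all $y\in P'$. Set $f_\nu=F_{j,\nu}\circ g$ near $B_j$. Then $f_\nu\to f\circ g$ uniformly near $C$.

For large $\nu$, Lemma \ref{lem:glue} yields a fibrewise submersion on $K$. By (a), it equals $f\circ g\circ\alpha_\nu$ on $P\times\Delta^r(1/2)$, so it is close to $f$ there if $\delta$ is small and $\nu$ is large. On $P\times O'$ it equals $f_\nu\circ\beta_\nu$. For large $\nu$ and all $y\in P$, the set $\beta_\nu(\{y\}\times O')$ contains $\{y\}\times O''$, which $f_\nu$ maps onto $Y$. This proves the claim.

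After rescaling the variables separately, the claim applies to any polydisc centred at $0$ and to any one of its factors. It makes the radius of that factor as large as we wish and divides the other radii by $8$. The approximation takes place on the given polydisc shrunk by the factor $8$. Apply it in turn to the remaining $r-1$ variables, choosing $R_1$ and all later new radii sufficiently large. Each of these later approximations takes place on a set containing $P\times\Delta^1(4)\times\Delta^{r-1}(4\kappa)$, and hence $P\times O$. By stability, they preserve the surjectivity. Undoing the initial rescaling completes the proof.
\end{proof}

We now return to the bundle $E=L^{-1}\otimes\C^r$ over the compact manifold $Y$. Choose nonzero sections $\sigma_0,\ldots,\sigma_m$ of $L$ without common zeros. Each defines a holomorphic map $E\to\C^r$, $x\mapsto\sigma_ax$. For positive numbers $R_a$, the set
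\[
 Q(R_0,\ldots,R_m)=\{x\in E:|\sigma_ax|\le R_a,\ a=0,\ldots,m\}
\]
is a compact neighbourhood of $E_0$. We write $Q(R)$ if all the radii equal $R$. Put $\mu=8/\kappa$.

\begin{lemma}\label{lem:face}
Let $f:Q(R_0,\ldots,R_m)\to Y$ be a fibrewise submersion. Fix an index $k$ and a number $R_k'\ge R_k$, and set $R'_a=R_a/\mu$ for $a\ne k$. Then $f$ is a uniform limit on $Q(R_0/\mu,\ldots,R_m/\mu)$ of fibrewise submersions $F:Q(R'_0,\ldots,R'_m)\to Y$ that have the same $\ell$-jet as $f$ along $E_0$ and satisfy
\[
 F\bigl(\{x\in E_y:|\sigma_kx|\le R_k\}\bigr)=Y
\]
whenever $R_k|\sigma_a(y)|\le R_a'|\sigma_k(y)|$ for all $a\ne k$.
\end{lemma}

\begin{proof}
Replacing $\sigma_a$ by $\sigma_a/R_a$, we may assume that all $R_a=1$. Since $L$ is ample, $S=\{\sigma_k\ne0\}$ is Stein. The set
\[
 P=\{y\in S:|\sigma_a(y)/\sigma_k(y)|\le1\text{ for all }a\}
\]
is compact and $\Ocal(S)$-convex. Identify $E|S$ with $S\times\C^r$ using the fibre coordinate $\sigma_kx$. Then $P\times\Delta^r(1)\subset Q(1)$. Lemma \ref{lem:polydisc} gives fibrewise submersions $f_\nu$ on $P\times\Delta^r(2R'_k)$ that converge to $f$ on $P\times\Delta^r(\kappa)$ and have the surjectivity property stated there.

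Set $b_a=2R'_a$, so that $b_a=\kappa/4$ for $a\ne k$. Let $\|\cdot\|$ be the hermitian norm on $E$ induced by a positively curved metric on $L$. Its square is strongly plurisubharmonic off $E_0$. For a large integer $q$ and small $\epsilon>0$,
\[
 D=\Bigl\{x\in E:\sum_{a=0}^m\sum_{i=1}^r|\sigma_ax_i/b_a|^{2q}+\epsilon\|x\|^2<1\Bigr\}
\]
is a smoothly bounded strongly pseudoconvex neighbourhood of the set $Q(R'_0,\ldots,R'_m)$. On $\overline D$ we have $|\sigma_ax|<b_a$ for all $a$. Take $\theta=4|\sigma_kx|/\kappa-1$, so that
\[
 A=\overline D\cap\{|\sigma_kx|\le\kappa/2\},\qquad B=\overline D\cap\{|\sigma_kx|\ge\kappa/4\}.
\]
Then $A\subset Q(1)$ and $E_0\subset D\setminus B$. For $x\in B$ and $a\ne k$ we have $|\sigma_a/\sigma_k|=|\sigma_ax|/|\sigma_kx|<1$. Hence $B$ lies in the interior of $P\times\Delta^r(2R'_k)$, and $C$ lies in the interior of $P\times\Delta^r(\kappa)$. The latter set has a basis of Stein neighbourhoods, so the complement required in Lemma \ref{lem:glue} exists.

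That lemma glues $f$ and $f_\nu$ into a map $F$ which, for large $\nu$, is a fibrewise submersion on $Q(R_0',\ldots,R_m')$. It equals $f\circ\alpha_\nu$ on $Q(\kappa/8)=Q(1/\mu)$, which gives the approximation and the jet condition. If $y$ is as in the statement, then $y\in P$ and $\{y\}\times\Delta^r(1)\subset D$. On the shell $1/2\le|\sigma_kx|\le1$ in $E_y$ we have $F=f_\nu\circ\beta_\nu$. For large $\nu$, uniformly in $y$, the image of this shell under $\beta_\nu$ contains the shell $5/8\le|\sigma_kx|\le7/8$, which $f_\nu$ maps onto $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:jets}]
The compact sets
\[
 Y_k=\{y\in Y:|\sigma_a(y)|\le|\sigma_k(y)|\text{ for all }a\},\qquad k=0,\ldots,m,
\]
cover $Y$. Let $f$ be a fibrewise submersion on $Q(R)$, and fix $k$ and $R'\ge R$. Apply Lemma \ref{lem:face} once for each index, treating $k$ last and choosing every new radius sufficiently large. Just before the last application, the $k$-th radius is $R/\mu^m$, and we can arrange that all the others are at least $\mu R'$. We obtain a fibrewise submersion $F:Q(R')\to Y$ such that
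\begin{enumerate}
\item[(i)] $F$ is as close as we wish to $f$ on $Q(R/\mu^{m+1})$;
\item[(ii)] $F$ and $f$ have the same $\ell$-jet along $E_0$;
\item[(iii)] $F(E_y\cap Q(R))=Y$ for all $y\in Y_k$.
\end{enumerate}
The essential point is that the factor $\mu^{m+1}$ depends neither on $f$ nor on $R'$.

The local dominating spray $s_0$ is a fibrewise submersion on $Q(\rho_0)$ for some $\rho_0>0$. Set $\rho_{j+1}=2\mu^{m+1}\rho_j$. Inductively, we obtain fibrewise submersions $s_j:Q(\rho_j)\to Y$, all with the $\ell$-jet of $s_0$ along $E_0$. For $j\ge1$, the map $s_{j+1}$ is as close as we wish to $s_j$ on $Q(2\rho_{j-1})$. Taking $k=j$ in the first $m+1$ steps, we also ensure that
\[
 s_{j+1}(E_y\cap Q(\rho_j))=Y\quad\text{for }y\in Y_j,\ j=0,\ldots,m.
\]
Choose the errors to decrease so fast that $s_j$ converges locally uniformly to a holomorphic map $s:E\to Y$, with $s$ sufficiently close to $s_{j+1}$ on $Q(2\rho_j)$ for every $j$. By the Cauchy estimates, $s$ is then a fibrewise submersion on each $Q(\rho_j)$, and hence on $E$. By stability, $s(E_y)=Y$ for all $y\in Y_0\cup\dots\cup Y_m=Y$. Finally, $s$ has the $\ell$-jet of $s_0$ along $E_0$, so it is a spray.
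\end{proof}

\section{Further results and remarks on the rank of a spray}\label{sec:remarks}

Smooth quadrics are homogeneous, and hence Oka. They show that the rank in Theorem \ref{th:main} is optimal, whatever spray bundle is used.

\begin{proposition}\label{prop:quadric}
Every local dominating spray on a smooth quadric $Y\subset\CP^{n+1}$, $n\ge1$, has rank at least $2n$.
\end{proposition}

\begin{proof}
Write $Y=\{[x]:\langle x,x\rangle=0\}$, where $\langle\cdot,\cdot\rangle$ is a nondegenerate symmetric bilinear form on $\C^{n+2}$. The choice of a representative $x$ identifies $T_{[x]}Y$ with $x^\perp/\C x$. Consider the $2n$-dimensional manifold
\[
 M=\{(x,\bar v):x\ne0,\ \langle x,x\rangle=0,\ \bar v\in x^\perp/\C x,\ \langle\bar v,\bar v\rangle=1\}.
\]
Let $V$ be the affine manifold of triples $(x,v,z)$ of vectors in $\C^{n+2}$ with
\[
 \langle x,x\rangle=\langle z,z\rangle=\langle x,v\rangle=\langle z,v\rangle=0,\qquad \langle v,v\rangle=1,\qquad\langle x,z\rangle=-1.
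\]
A linear change of frame identifies $V$ with the manifold of orthonormal $3$-frames for $\langle\cdot,\cdot\rangle$. So $V$ is homotopy equivalent to the real Stiefel manifold of $3$-frames in $\R^{n+2}$, which is compact and orientable of dimension $3n$. Thus $H^{3n}(V,\C)\ne0$. Since $V$ is Stein, a nonzero class in this group is represented by a holomorphic $3n$-form $\omega$.

The natural projection $V\to M$ is a map of homogeneous spaces of the complex orthogonal group, and hence a fibre bundle. Its fibres are contractible. Indeed, $v$ ranges over an affine line, and $z$ is determined by its class in the affine space $\{z\in v^\perp:\langle x,z\rangle=-1\}/\C x$. So $V\to M$ is a homotopy equivalence.

Let $s$ be a local dominating spray on a bundle $E\to Y$ of rank $r$. Then
\[
 X=\{(x,\bar v,e):(x,\bar v)\in M,\ e\in E_{[x]},\ ds_{0_{[x]}}(e)=\bar v\}
\]
is a holomorphic affine bundle of rank $r-n$ over $M$. Given a point of $X$, consider the germ of the curve $t\mapsto s(te)$. Multiplying a lift $c$ of this germ to the cone over $Y$ by a function $a(t)$ multiplies $\langle c',c'\rangle$ by $a(t)^2$. Hence there is a unique lift with $c(0)=x$ and $\langle c',c'\rangle=1$. It satisfies $\langle c,c'\rangle=\langle c',c''\rangle=0$ and $\langle c,c''\rangle=-1$. Therefore
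\[
 \Psi(x,\bar v,e)=\bigl(x,\ c'(0),\ c''(0)+\tfrac12\langle c''(0),c''(0)\rangle x\bigr)
\]
defines a holomorphic map $\Psi:X\to V$ over $M$. Both projections to $M$ are homotopy equivalences, so $\Psi$ is one too. The holomorphic $3n$-form $\Psi^*\omega$ is thus nonzero. It follows that $n+r=\dim X\ge3n$.
\end{proof}

\begin{remark}
For the bundles in Theorem \ref{th:jets}, the inequality $r\ge2n$ is necessary on every $Y$ as soon as $TY\otimes L$ is ample. Indeed, a local dominating spray gives a surjection $\Ocal_Y^r\to TY\otimes L$. This defines a finite morphism to $\CP^{r-1}$ from the $(2n-1)$-dimensional bundle of hyperplanes in $TY\otimes L$.
\end{remark}

Particular manifolds may carry sprays of smaller rank on other bundles. On an abelian variety, translations give a spray of rank $n$ that is a covering map on each fibre. Our results give the optimal bound in each dimension, but leave the following question open.

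\begin{problem}
What is the least rank of a dominating spray on a given projective Oka manifold? Is it always attained by an everywhere dominating spray?
\end{problem}

\end{document}
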